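# Quantized Magnetic Field Asymmetry of Dynamic Capacitances

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dynamic capacitance between two gates on a Hall sample need not be even in the magnetic field. We prove that the area under its field asymmetry, taken over the frequencies below the bulk gap, is quantized. It is a quarter of the Hall conductance times an integer fixed by the arrangement of the gates, with errors exponentially small in the gate size. The proof admits screened interactions of any strength and uses no model of the edge. For a homogeneous sample, gapped or not, the same integer relates the asymmetry of the short-time admittance to the bulk ac Hall conductivity.

---

Microreversibility decides which transport coefficients may change when a magnetic field is reversed [1]. It does not say by how much. For a conductor with ohmic contacts, the quantized Hall effect gives a universal answer. In this Letter we show that there is also a universal answer for a conductor which couples to its contacts only capacitively. At any one frequency, the change of a capacitance coefficient under field reversal depends on the details of the sample. Its integral over the frequencies below the gap does not. For neighbouring gates on the plateau $\nu$, this area has the magnitude $\nu e^2/4h\simeq\nu\times9.69$ fF GHz.

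Let gates $\alpha=1,\dots,N$ carry voltages $\delta V_\alpha e^{-i\omega t}$. The currents define the admittance $G$ and the dynamic capacitance $C$,

$$\delta I_\alpha=\sum_\beta G_{\alpha\beta}\,\delta V_\beta ,\qquad G_{\alpha\beta}=-i\omega C_{\alpha\beta}. \tag{1}$$

We study the antisymmetric part

$$C^-_{\alpha\beta}=C_{\alpha\beta}-C_{\beta\alpha}, \tag{2}$$

and use the superscript in the same way for other matrices. In equilibrium, the Onsager-Casimir relations give $C^-_{\alpha\beta}=C_{\alpha\beta}(B)-C_{\alpha\beta}(-B)$.

Asymmetric capacitances were observed by Chen et al. [2] and, with purely capacitive contacts, by Sommerfeld et al. [3]. Christen and Büttiker [4] explained the latter experiment by a nonuniversal term of order $\omega^2$ in $G^-$, and asked how the asymmetry depends on dissipation and temperature. They also found quantized four-terminal resistances, provided there is no capacitive coupling along the edge or across the sample. Viola and DiVincenzo [5] showed that a lossless edge is nonreciprocal too. Their work led to Hall circulators and to refined edge-magnetoplasmon models [6].

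The closest earlier sum rule concerns circular dichroism [7]. Ünal, Nardin and Goldman [8] used Wen's edge theory [9] to show that the low-frequency dichroism of a droplet equals its Chern number times its area, and checked this numerically. That law requires the area of the droplet, and it has corrections of the order of the inverse sample size [10]. In the present work the area is replaced by an integer, the corrections become exponentially small, and the result is derived from the many-body Hamiltonian.

Consider a finite sample on the square lattice, contained in a disc of radius $\ell$ about the origin. We set $\hbar$ and the lattice constant to one. A site $x$ has finitely many orbitals and carries the charge $q_x$. The Hamiltonian is $H=\sum_xh_x$, with $h_x=\sum_{r\ge0}h_{x,r}$. Each $h_{x,r}$ conserves charge, acts within distance $r$ of $x$, and has norm at most $Je^{-r/r_0}$. This includes a magnetic field, disorder, and interactions screened by the gates. The sample is in a stationary state $\langle\cdot\rangle$.

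A unit voltage on gate $\alpha$ produces the bare potential $a_\alpha(x)$. We take these weighting potentials [11] to be smooth functions on the plane, with $a_\alpha\ge0$ and $\sum_\alpha a_\alpha=1$. Write $Q_a=\sum_xa(x)q_x$ and $Q_\alpha=Q_{a_\alpha}$. The voltages add $\sum_\beta\delta V_\beta Q_\beta$ to $H$, and the sample induces the charge $-Q_\alpha$ on gate $\alpha$. Linear response gives, for $\mathrm{Im}\,z>0$,

$$C_{\alpha\beta}(z)=C^0_{\alpha\beta}+\int_0^\infty dt\,e^{izt}\chi_{\alpha\beta}(t),\qquad \chi_{\alpha\beta}(t)=i\langle[Q_\alpha(t),Q_\beta]\rangle . \tag{3}$$

The geometrical capacitance $C^0$ is symmetric. Stationarity implies $\chi_{\beta\alpha}(t)=-\chi_{\alpha\beta}(-t)$, so that $\chi^-$ is even in $t$.

We make two assumptions, in terms of lengths $L\ge3$ and $R\ge2L$. Let $K$ be the closed disc of radius $R$ about the origin. Call a site *inner* if $|x|\le R+L$, and *outer* otherwise.

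**(A)** Every disc of radius $L$ centred outside $K$ meets the supports of at most two of the $a_\alpha$.

**(B)** The sample contains the disc $D$ of radius $R+5L$ about the origin. The terms $h_{x,r}$ supported in $D$ are those of an infinite bulk Hamiltonian $H_0$ of the same class, with a stationary state $\langle\cdot\rangle_0$. Every observable $O$ supported within distance $3L$ of an inner site obeys $|\langle O\rangle-\langle O\rangle_0|\le\epsilon\|O\|$.

Three sector-shaped gates which meet at the origin satisfy (A). Nothing further is assumed outside $D$. There the sample may be compressible, have a reconstructed edge, or contain floating islands which act as voltage probes.

The arrangement of the gates enters through

$$n_{\alpha\beta}=\oint\,(a_\alpha\,da_\beta-a_\beta\,da_\alpha), \tag{4}$$

taken counterclockwise along a circle around $K$. The integrand vanishes where $a_\alpha a_\beta=0$. Elsewhere (A) gives $a_\alpha+a_\beta=1$, and the integrand is $da_\beta$. Thus $n_{\alpha\beta}$ is an integer: the number of passages from gate $\alpha$ to gate $\beta$, minus the number of passages back.

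We use the Lieb-Robinson bound [12] in the following form. There are constants $v$, $\xi$ and $c$ such that, for an operator $O$ and an even operator $O'$ with supports a distance $d$ apart,

$$\|[O(t),O']\|\le c\,|\mathrm{supp}\,O|\,\|O\|\,\|O'\|\,e^{(v|t|-d)/\xi}. \tag{5}$$

By Duhamel's formula, $O(t)$ changes by at most $c\,|\mathrm{supp}\,O|\,\|O\|e^{(v|t|-d)/\xi}$ if we delete terms of the Hamiltonian which reach farther than $d$ from the support of $O$. We take $\xi$ large enough for all estimates below. The letter $c$ denotes constants which depend only on $J$, $r_0$, the number of orbitals per site, and the bulk gap if there is one. We write $E\lesssim E'$ if $|E|\le c\,\ell^pE'$ with a fixed power $p$. Finally, we put

$$t_L=L/2v,\qquad \delta=\epsilon+e^{-L/2\xi}.$$

Our first result concerns a gapped bulk. Suppose that, in the Hilbert space generated by $\langle\cdot\rangle_0$, this state is the only ground state of $H_0$ and all excitations have energy at least $\Delta$. Let $\sigma_H$ be the Kubo Hall conductance of the bulk. Then, for $0<\tau\le t_L$,

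$$\boxed{\;\frac2\pi\int_0^\infty d\omega\,e^{-\omega^2\tau^2/2}\,\mathrm{Re}\,C^-_{\alpha\beta}(\omega+i0)-n_{\alpha\beta}\,\sigma_H\;\lesssim\;\delta+e^{-\Delta^2\tau^2/2}+e^{-t_L^2/2\tau^2}.\;} \tag{6}$$

For $\Delta t_L\ge1$, the choice $\tau^2=t_L/\Delta$ makes each of the last two terms equal to $e^{-\Delta L/4v}$. For a bulk in an invertible phase, which includes gapped free fermions, $\sigma_H$ is an integer multiple of $e^2/h$ [13]. Equation (6) holds equally for fractional states. In terms of the frequency $\omega/2\pi$, the area is $n_{\alpha\beta}\sigma_H/4$.

Our second result needs no gap. Suppose instead that $H_0$ and $\langle\cdot\rangle_0$ are invariant, up to gauge transformations, under lattice translations and under rotation by $\pi$. The temperature and the filling are arbitrary. Let $\sigma(z)=[\sigma_{xy}(z)-\sigma_{yx}(z)]/2$ be the bulk ac Hall conductivity. Then

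$$G^-_{\alpha\beta}(z)-n_{\alpha\beta}\,\sigma(z)\;\lesssim\;|z|\left(\delta+e^{-t_L\,\mathrm{Im}\,z}\right)\qquad\text{for }\ \mathrm{Im}\,z\ge1/t_L . \tag{7}$$

The mechanism behind both results is simple. A voltage step on a gate drives a Hall current along its border, and this current deposits charge where the border meets the edge. How the charge is then shared between the two adjacent gates depends on the edge. The antisymmetric response counts all of it, until some has reached a third gate.

To prove the results, let $w(t)dt$ be an even probability measure and define

$$P(x,y)=i\int dt\,w(t)\,\langle[q_x(t),q_y]\rangle . \tag{8}$$

Clearly $|P|\le c$. Stationarity and the evenness of $w$ give $P(x,y)=-P(y,x)$. Charge conservation gives $\sum_yP(x,y)=0$. Thus $P$ is a conserved lattice current in the sense of Kitaev [14], and it has a flux which can be evaluated in different ways. (Related commutators of regional charges are used for Floquet systems in Ref. [15].) For two functions $a$ and $b$, put

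$$\Phi[a,b]=\sum_{x,y}a(x)b(y)P(x,y)=\tfrac12\sum_{x,y}P(x,y)\,\Omega_{ab}(x,y), \tag{9}$$

where $\Omega_{ab}(x,y)=a(x)b(y)-b(x)a(y)$. Then $\int w\,\chi^-_{\alpha\beta}\,dt=2\Phi[a_\alpha,a_\beta]$.

We compare the pair $(a,b)=(a_\alpha,a_\beta)$ with a pair of switch functions $(X,Y)$ [16]. Here $X$ is a smooth function of $x_1$ which rises from $0$ for $x_1\le0$ to $1$ for $x_1\ge1$, and $Y$ is the same function of $x_2$. Both pairs map every disc of radius $L$ centred outside $K$ into a straight line. For $(a,b)$, assumption (A) shows that $a=0$, $b=0$ or $a+b=1$ on the whole disc. For $(X,Y)$, one of the two functions is constant on the disc, because $R\ge2L$.

It follows that the form $a\,db-b\,da$ is closed outside $K$, and that its integral along a segment from $x$ to $y$ within such a disc is exactly $\Omega_{ab}(x,y)$. The same holds for $X\,dY-Y\,dX$. The periods of the two forms around $K$ are $n=n_{\alpha\beta}$ and $2$. Hence

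$$a\,db-b\,da-\tfrac n2\,(X\,dY-Y\,dX)=df$$

with a single-valued function $f$ outside $K$. A segment of length at most $L$ contributes at most one to the integral of either form. Therefore $n\lesssim1$, and we can choose $f\lesssim1$ on the outer sites. Set $f=0$ on the inner sites. Since $P$ is conserved, $\sum_{x,y}P(x,y)[f(y)-f(x)]=0$, and so

$$2\Phi[a,b]-n\Phi[X,Y]=\sum_{x,y}P(x,y)\Big[\Omega_{ab}(x,y)-\tfrac n2\Omega_{XY}(x,y)-f(y)+f(x)\Big]. \tag{10}$$

The bracket vanishes identically when $x$ and $y$ are outer sites with $|x-y|\le L$. This removes the unknown dynamics of the edge from the problem.

For the remaining pairs the bracket is $\lesssim1$, and we estimate $P$. Let $|t|\le t_L$. If $|x-y|>L$, Eq. (5) gives $\langle[q_x(t),q_y]\rangle\lesssim\delta$. Otherwise one of the sites, say $x$, is inner. We then restrict the evolution to the disc of radius $3L$ about $x$, both in the sample and in the bulk, and apply (B). This gives

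$$\langle[q_x(t),q_y]\rangle-\langle[q_x(t),q_y]\rangle_0\lesssim\delta . \tag{11}$$

Next we show that $\Phi[X,Y]$ is a bulk quantity. Introduce the currents $j_x=i[h_x,Q_X]$ and $k_y=i[h_y,Q_Y]$. A term of $H$ commutes with $Q_X$ unless it straddles the step of $X$, and likewise for $Y$. The norm of $[j_x(t),k_y]$ therefore obeys the three bounds $ce^{-|x_1|/\xi}$, $ce^{-|y_2|/\xi}$ and $ce^{(v|t|-|x-y|)/\xi}$. We have $|x_1|+|y_2|+|x-y|\ge d_{xy}\equiv\max(|x|,|y|)$. Taking the geometric mean of the three bounds and enlarging $\xi$ yields

$$\|[j_x(t),k_y]\|\le c\,\min\big(1,\,e^{(v|t|-d_{xy})/\xi}\big). \tag{12}$$

The function $i\langle[Q_X(t),Q_Y]\rangle$ vanishes at $t=0$. By stationarity, its second derivative is $F(t)=-i\sum_{x,y}\langle[j_x(t),k_y]\rangle$. Its even part is thus

$$s(t)=\tfrac12\int_0^tdt'\,(t-t')\,[F(t')+F(-t')], \tag{13}$$

and $\Phi[X,Y]=\int w\,s\,dt$.

The same formula defines a function $s_0(t)$ in the bulk. It is the antisymmetric Hall current which follows a unit voltage step. By Eq. (12), the sum converges and $|s_0(t)|\le c(1+|t|)^6$. For $|t|\le t_L$, the terms with $d_{xy}>L$ contribute $\lesssim\delta$ in both systems. In the other terms we keep only the $h_{x,r}$ with $r\le L$ in the currents, restrict the evolution to the disc of radius $3L$ about the origin, and apply (B). Each step costs $\lesssim\delta$. Hence $s(t)-s_0(t)\lesssim\delta$ for $|t|\le t_L$.

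Let $P_0$ be the kernel (8) of the bulk. Collecting the estimates, we obtain

$$\int dt\,w\,\big(\chi^-_{\alpha\beta}-n_{\alpha\beta}s_0\big)\;\lesssim\;\delta+\sup_{x,y}|P_0(x,y)|+\int_{|t|>t_L}dt\,w(t)(1+|t|)^6 . \tag{14}$$

In the homogeneous case, a rotation by $\pi$ followed by a translation exchanges $x$ and $y$. Then $P_0$ is both symmetric and antisymmetric, so it vanishes. Concentrating $w$ at the two times $\pm t$ gives

$$\chi^-_{\alpha\beta}(t)-n_{\alpha\beta}s_0(t)\lesssim\delta\qquad\text{for }|t|\le t_L .$$

At later times this difference is $\lesssim(1+|t|)^6$. Since $\sigma(z)=-iz\int_0^\infty e^{izt}s_0(t)dt$, a Laplace transform proves Eq. (7).

In the gapped case we use a Gaussian filter, as in Ref. [17]. Take $w=(2\pi\tau^2)^{-1/2}e^{-t^2/2\tau^2}$. By Eq. (3), $\int w\,\chi^-dt$ is then the integral in Eq. (6), including the factor $2/\pi$. The last term of Eq. (14) is $\lesssim e^{-t_L^2/2\tau^2}$.

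The ground state drops out as an intermediate state of a commutator. Any $\langle[O(t),O']\rangle_0$ is therefore the Fourier transform of a measure supported on $|\omega|\ge\Delta$, with total variation at most $2\|O\|\|O'\|$. In particular, $|P_0|\le ce^{-\Delta^2\tau^2/2}$. Let $m_{xy}$ be the measure which belongs to $-i\langle[j_x(t),k_y]\rangle_0$. Equation (13) gives

$$\int w\,s_0\,dt=\sum_{x,y}\int dm_{xy}\,\frac{1-e^{-\omega^2\tau^2/2}}{\omega^2}=\int_0^\tau u\,du\sum_{x,y}F_{xy}(u), \tag{15}$$

where $F_{xy}(u)=\int dm_{xy}\,e^{-\omega^2u^2/2}$.

The gap gives $|F_{xy}(u)|\le ce^{-\Delta^2u^2/2}$. Averaging Eq. (12) with a Gaussian of width $u$ gives $|F_{xy}(u)|\le ce^{v^2u^2/2\xi^2-d_{xy}/\xi}$. We use the first bound for $d_{xy}\le\xi(\Delta^2+v^2/\xi^2)u^2/2$ and the second beyond. Then

$$\sum_{x,y}|F_{xy}(u)|\le c\,(1+u^2)^4\,e^{-\Delta^2u^2/2}.$$

Thus Eq. (15) differs by at most $c(1+\tau)^8e^{-\Delta^2\tau^2/2}$ from its limit for $\tau\to\infty$. This limit is the absolutely convergent sum

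$$\sum_{x,y}\int\frac{dm_{xy}}{\omega^2}=2\sum_{x,y}\mathrm{Im}\,\langle j_xH_0^{-2}k_y\rangle_0=\sigma_H . \tag{16}$$

Here energies are measured from the ground state, and the inverse acts on the excited states. Equation (16) is the Kubo formula for the Hall conductance. Inserting these estimates into Eq. (14) completes the proof of Eq. (6).

Assumption (B), with small $\epsilon$, says that the interior of the sample is on a plateau. For an interacting interior it remains an assumption. For a noninteracting interior we can prove what is needed, and the proof also bounds the temperature dependence. Let the terms of $H$ in $D$ be quadratic. Let the bulk one-particle Hamiltonian have no spectrum within $\Delta$ of the chemical potential, which we take as the zero of energy. Interactions outside $D$ are arbitrary, and the sample is in grand canonical equilibrium at temperature $T$. All operators to which (B) was applied are now quadratic. It therefore suffices to compare $\langle c_y^\dagger c_x\rangle$ with its value in the bulk Fermi sea for $|x|,|y|\le R+4L$. Orbital indices are suppressed.

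Write $\langle\{c_x(t),c_y^\dagger\}\rangle=\int e^{-i\omega t}d\lambda_{xy}$. The matrix-valued measure $\lambda$ is positive, each $\lambda_{xx}$ has mass one, and its support lies in an interval $[-W,W]$ with $W\lesssim1$. In equilibrium, $\langle c_y^\dagger c_x\rangle=\int n_F\,d\lambda_{xy}$, where $n_F$ is the Fermi function. Let $\lambda^0$ be the spectral measure of the bulk one-particle Hamiltonian, and choose $W$ to bound its support too. By the Lieb-Robinson bound, the Fourier transforms of $\lambda$ and $\lambda^0$ differ by $\lesssim e^{-L/2\xi}$ for $|t|\le t_L$.

Assume $\Delta t_L\ge1$. Let $\theta_I$ be the indicator function of an interval $I$, smoothed with a Gaussian of variance $\Delta/4t_L$. Its Fourier transform is bounded by $|I|e^{-\Delta t^2/8t_L}$. For $|I|\lesssim1$ we get

$$\int\theta_I\,d(\lambda_{xy}-\lambda^0_{xy})\lesssim\eta\equiv e^{-L/2\xi}+e^{-\Delta t_L/8}.$$

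The choice $I=[-3\Delta/4,3\Delta/4]$ shows that $\lambda_{xx}$ has mass $\lesssim\eta$ in $|\omega|\le\Delta/2$. By the Cauchy-Schwarz inequality, so has $|\lambda_{xy}|$. Now take $I=[-W-\Delta,0]$. On the rest of the support, $|n_F-\theta_I|\le e^{-\Delta/2k_BT}+c\eta$. Moreover, $\int\theta_I\,d\lambda^0_{xy}$ equals the Fermi-sea value up to $c\eta$. Hence Eq. (6) holds with

$$\epsilon\lesssim e^{-\Delta/2k_BT}+e^{-L/2\xi}+e^{-\Delta L/16v}. \tag{17}$$

For these samples no assumption on the state other than equilibrium is left, and the thermal correction to the area is at most activated.

As an example with arbitrary capacitances, consider a counterclockwise edge channel of conductance $\sigma$. Let voltage probes divide it into $M$ pieces, as in Ref. [4]. Piece $k$ has the excess charge $Q_k$ and the electrochemical potential

$$\mu_k=\sum_\beta a_\beta(k)\,\delta V_\beta+\sum_lU_{kl}Q_l .$$

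Here $U$ is any symmetric positive definite matrix. It contains the densities of states and all Coulomb couplings, including long-range ones along the edge and across the sample. The charges obey $\dot Q_k=\sigma(\mu_{k-1}-\mu_k)\equiv-(\Gamma\mu)_k$. The response to a voltage pulse is $\chi_{\alpha\beta}(t)=a_\alpha^Te^{-\Gamma Ut}\,\Gamma a_\beta$.

This response decays exponentially. Indeed, after the pulse the energy $Q^TUQ/2$ falls at the rate $(\sigma/2)\sum_k(\mu_k-\mu_{k-1})^2$, which vanishes for a neutral channel only if $Q=0$. The model has no bulk excitations, so no cutoff is needed. Fourier inversion gives

$$\frac2\pi\int_0^\infty d\omega\,\mathrm{Re}\,C^-_{\alpha\beta}=\chi^-_{\alpha\beta}(0^+)=\sigma\sum_k\big[a_\alpha(k-1)a_\beta(k)-a_\beta(k-1)a_\alpha(k)\big]. \tag{18}$$

The matrix $U$ has dropped out. The sum is twice the signed area of the polygon with vertices $(a_\alpha(k),a_\beta(k))$. It equals $n_{\alpha\beta}$ if any two consecutive pieces together feel at most two gates. Without this condition it can vary continuously, so an assumption like (A) is needed.

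The sample of Ref. [4] is the case $M=3$, $a_\alpha(k)=\delta_{\alpha k}$ and $U_{kl}=\delta_{kl}/C_\mu$. Put $\vartheta=\omega C_\mu/\sigma$. The plane waves on the three pieces diagonalize $C$, with the nonzero eigenvalues $C_\mu/[1-i\vartheta(1\mp i/\sqrt3)/2]$. This yields

$$C^-_{12}=\frac{-iC_\mu\vartheta}{3-3i\vartheta-\vartheta^2},\qquad \mathrm{Re}\,C^-_{12}=\frac{3C_\mu\vartheta^2}{\vartheta^4+3\vartheta^2+9}. \tag{19}$$

At low frequency, $G^-_{12}=-\omega^2C_\mu^2/3\sigma$, which is the asymmetry found in Ref. [4]. It is the onset of a peak whose height and position depend on $C_\mu$, while $\int_0^\infty\mathrm{Re}\,C^-_{12}\,d\omega=\pi\sigma/2$ does not.

In the lossless limit [5], a pulse on a gate places the charges $\mp\sigma$ at its two ends, and these travel rigidly along the edge. For three equal gates with transit time $t_0$, the function $\chi^-_{12}$ takes the values $\sigma,-2\sigma,\sigma$ on successive intervals of length $t_0$. The spectrum is now a series of sharp lines, but the filtered area is again $\sigma$ for $\tau\ll t_0$. The deviation is of order $(\tau/t_0)e^{-t_0^2/2\tau^2}$. Hence the Gaussian form of the last term in Eq. (6) cannot be improved.

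We add three remarks. First, stray capacitances between the gates spoil the four-terminal quantization of Ref. [4], but they are symmetric and leave Eqs. (6) and (7) unchanged. With three gates, one of them grounded, $G^-_{12}=(Z_{21}-Z_{12})/\det Z$ can be read from the $2\times2$ impedance matrix $Z$. Second, real weighting potentials have small tails. If they differ by at most $\eta'$ from functions which obey (A), Eq. (9) shows that the area changes by $\lesssim\eta'$.

Third, the same identity gives the dichroic law of Ref. [8]. Take a round sample with $\ell=R+O(L)$, and put $(a,b)=(x_1,x_2)$. On the $O(RL^3)$ outer pairs with $|x-y|\le L$, we have $\Omega_{ab}=R^2[\varphi(y)-\varphi(x)]+O(L^2)$, where $\varphi$ is the polar angle. The form $R^2d\varphi$ is closed and has the period $2\pi R^2$. The argument of Eq. (10) then gives $\Phi[x_1,x_2]=\pi R^2\sigma_H+O(RL^5)$, plus the errors of Eq. (6). If $\epsilon$ is exponentially small in $L$, we may take $L\propto\ln R$. This proves the area law for interacting electrons, with relative error $O(\ln^5R/R)$. The gates do better than a uniform field because for them the bracket in Eq. (10) vanishes exactly along the edge.

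To conclude, we collect the results in Table I. Dissipation at the edge changes the shape of the field asymmetry of a capacitance, but not its area. The area is fixed by the bulk Hall conductance and by the order in which the edge passes the gates. The microscopic proof is restricted to linear response and to exponentially screened interactions. Unscreened couplings are covered only within the edge network of Eq. (18).

**Table I.** Field asymmetry of the dynamic capacitance. "Area" denotes $(2/\pi)\int d\omega\,\mathrm{Re}\,C^-_{\alpha\beta}$ below the bulk gap.

| Interior | Edge | Result | Equation |
|---|---|---|---|
| Gapped, interacting, obeying (B) | Arbitrary, gates obey (A) | Area $=n_{\alpha\beta}\sigma_H$ | (6) |
| Gapped, noninteracting, temperature $T$ | Arbitrary, gates obey (A) | The same, with activated corrections | (17) |
| Homogeneous, gapped or not, obeying (B) | Arbitrary, gates obey (A) | $G^-_{\alpha\beta}(z)=n_{\alpha\beta}\sigma(z)$ for $t_L\,\mathrm{Im}\,z\gg\ln\ell$ | (7) |
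| Incompressible | Network with any capacitances; two gates felt at a time | Area $=n_{\alpha\beta}\sigma$ exactly | (18) |
| Incompressible | Network; three gates felt at a time | Area not quantized in general | (18) |

---

[1] H. B. G. Casimir, Rev. Mod. Phys. **17**, 343 (1945).

[2] W. Chen, T. P. Smith III, M. Büttiker, and M. Shayegan, Phys. Rev. Lett. **73**, 146 (1994).

[3] P. K. H. Sommerfeld, R. W. van der Heijden, and F. M. Peeters, Phys. Rev. B **53**, R13250 (1996).

[4] T. Christen and M. Büttiker, Phys. Rev. B **55**, R1946 (1997); arXiv:cond-mat/9608154.

[5] G. Viola and D. P. DiVincenzo, Phys. Rev. X **4**, 021019 (2014).

[6] A. C. Mahoney et al., Phys. Rev. X **7**, 011007 (2017); S. Bosco and D. P. DiVincenzo, arXiv:1701.08448; S. Bosco, arXiv:2509.00874.

[7] D. T. Tran, A. Dauphin, A. G. Grushin, P. Zoller, and N. Goldman, Sci. Adv. **3**, e1701207 (2017).

[8] F. N. Ünal, A. Nardin, and N. Goldman, arXiv:2407.04639.

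[9] X. G. Wen, Phys. Rev. B **41**, 12838 (1990).

[10] R. Narula, arXiv:2611.14271.

[11] W. Shockley, J. Appl. Phys. **9**, 635 (1938); S. Ramo, Proc. IRE **27**, 584 (1939).

[12] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); for fermions, B. Nachtergaele, R. Sims, and A. Young, arXiv:1705.08553, Theorem 3.1.

[13] A. Kapustin and N. Sopenko, arXiv:2006.14151, Theorem 1. This work also shows that the bulk Hall conductance is locally computable.

[14] A. Kitaev, Ann. Phys. (N.Y.) **321**, 2 (2006).

[15] C. Zhang and M. Levin, arXiv:2209.03975.

[16] J. E. Avron, R. Seiler, and B. Simon, Commun. Math. Phys. **159**, 399 (1994).

[17] M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006).
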